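\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cat}{Cat}

\title[Non-varying strata end in genus five]{the non-varying phenomenon for strata of Abelian differentials ends in genus five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Kc$ be a non-hyperelliptic component of a stratum of Abelian differentials of genus at least $6$. We prove that $\Kc$ contains two Teichm\"uller curves with different sums of Lyapunov exponents. This answers a question left open by Chen and M\"oller, and completes the classification of non-varying strata. The main tool is the lowest weight part of the quasimodular forms which count covers of a torus.
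\end{abstract}

\section{Introduction}

In \cite{CM1}, Chen and M\"oller studied a phenomenon first observed numerically by Kontsevich and Zorich. A Teichm\"uller curve $\Tc$ in a stratum $\Hc(m_1,\ldots,m_n)$ of Abelian differentials of genus $g$ has $g$ non-negative Lyapunov exponents. Let $L(\Tc)$ be their sum. A connected component of the stratum is called \emph{non-varying} if $L(\Tc)$ is the same for all Teichm\"uller curves in it, and \emph{varying} otherwise.

The strata of genus $2$ are non-varying \cite{Ba}, and so are all hyperelliptic components \cite{EKZ}. Chen and M\"oller decided the question for the components of genus $3$, $4$ and $5$, with three exceptions which were then shown to be non-varying by Yu and Zuo \cite{YZ}. The non-hyperelliptic non-varying components of genus $5$ are $\Hc^{\rm even}(8)$, $\Hc^{\rm odd}(8)$, $\Hc^{\rm odd}(6,2)$ and $\Hc(5,3)$. Chen and M\"oller expected the phenomenon to stop there, but could not exclude further examples. Our goal is to show that there are none.

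\begin{theorem}\label{main}
Every non-hyperelliptic component of a stratum of Abelian differentials of genus $g\geq 6$ contains two arithmetic Teichm\"uller curves with different sums of Lyapunov exponents.
\end{theorem}

By the formula of Eskin, Kontsevich and Zorich, $L(\Tc)$ is a constant depending on the stratum plus a Siegel--Veech term $c(\Tc)$. Covers of a torus of the smallest possible degree give a curve with $c<5/3$ in every component under consideration. When all zeros have even order, double covers of half-translation surfaces give a curve with $c\geq 5/3$ in all but finitely many components. A general stratum contains no such double covers, and we need a substitute for them.

The substitute comes from quasimodular forms. The generating series $N(q)$ of torus covers is a quasimodular form of mixed weight \cite{EO}, and so is the series $C(q)$ in which covers carry their Siegel--Veech weight \cite{CMZ}. If the stratum is non-varying, then $C=cN$, and this holds in each weight separately. The highest weight is the part used in \cite{CMZ,CMSZ} to compute volumes and Siegel--Veech constants. We use the lowest weight instead. When some zero has odd order, it forces the number of such zeros to be two, and it gives
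\[
c=\frac54+\sum_{i=1}^n\varphi(m_i+1)
\]
for an explicit function $\varphi$ (Proposition \ref{lowest}). This formula recovers the known values in low genus. From genus $6$ on it gives a value which is too large.

We study the two kinds of covers in \S\ref{covers} and the lowest weight in \S\ref{weight}. Theorem \ref{main} is proved in \S\ref{proof}. The general estimates leave $22$ components, which we treat individually. Every decimal in the tables is the rounded value of a short rational sum given in the text.

\section{torus covers and double covers}\label{covers}

\subsection{}
We put $k_i=m_i+1$, and usually describe a stratum by $\kk=(k_1,\ldots,k_n)$. Thus $\sum(k_i-1)=2g-2$. We fix the following notation:
\[
M=\max_i k_i,\qquad H_j=\sum_{i=1}^j\frac1{i^2},\qquad \fall{x}{j}=x(x-1)\cdots(x-j+1).
\]

Recall the classification of components for $g\geq4$ \cite{KZ}. There is a hyperelliptic component if $n=1$, or if $n=2$ and $k_1=k_2$; in the latter case the hyperelliptic involution exchanges the zeros. If some $k_i$ is even, there is one non-hyperelliptic component. If all $k_i$ are odd, there are two. They are distinguished by the parity of $h^0(\theta)$, where $\theta=\mathcal O(\frac12\operatorname{div}\omega)$.

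From now on a \emph{curve} is an arithmetic Teichm\"uller curve, that is, one generated by a square-tiled surface. In the definition of non-varying we only use these curves. Put
\[
c(\Tc)=L(\Tc)-\frac1{12}\sum_i\Big(k_i-\frac1{k_i}\Big).
\]
By \cite{EKZ}, $c(\Tc)$ is the average, over the $SL_2(\mathbb Z)$-orbit of a square-tiled surface generating $\Tc$, of the sum of the moduli (height over circumference) of the horizontal cylinders. We call this sum the \emph{modulus} of the surface.

\subsection{}\label{double}
Choose some disjoint pairs of zeros, the two zeros of a pair having the same order, so that every unpaired zero has odd $k_i$. Consider quadratic differentials of genus $h$ with a zero of order $k_i-2$ for each unpaired zero, a zero of order $2k-2$ for each pair $(k,k)$, and $P$ simple poles. Here $P$ is determined by $h$. If $P\geq2$, this stratum is not empty \cite{MS}. The orientation double covers of its square-tiled points generate curves in the stratum $\kk$. Put
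\[
\eta(k)=\frac{(k-1)(k-2)}{6k}.
\]

\begin{lemma}\label{prym}
A curve $\Tc$ obtained in this way satisfies
\[
c(\Tc)=1-h+\sum_{i=1}^n\eta(k_i)+\sum_{\rm pairs}\frac{k-1}{2k}+2L^+,
\]
where $L^+\geq0$ is the sum of the Lyapunov exponents of the quotient, and $L^+=0$ if $h=0$. If all $k_i$ are odd, the parity of $\Tc$ is
\[
1-h+\sum_{\rm unpaired}\Big\lfloor\frac{k_i-1}4\Big\rfloor+\sum_{\rm pairs}\frac{k-1}2 \pmod 2.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 2]{EKZ}, $L(\Tc)=2L^++\frac14\sum 1/(d+2)$, where $d$ runs over the odd orders of the quadratic differential, poles included. We have $P=\sum(k_i-2)+2\#\{\text{pairs}\}+4-4h$, and the first formula follows.

The second formula is due to Lanneau \cite{La}; here is a short proof. The direct image of $\theta$ splits into eigenbundles $\theta^+\oplus\theta^-$, and $\deg\theta^+$ is the total of the two sums in the statement. Since $\omega$ is anti-invariant, the pairing $(a,b)\mapsto\operatorname{tr}(ab\,\omega)$ makes $\theta^-$ the Serre dual of $\theta^+$. So $h^0(\theta)=h^0(\theta^+)+h^1(\theta^+)\equiv\deg\theta^++1-h$.
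\end{proof}

We will use three complements.
\begin{enumerate}[(a)]
\item The hyperelliptic components consist of the covers with $h=0$ and either $n=1$, or $n=2$ and one pair. For $g\geq6$ they have $c>5/3$.
\item If $g\geq6$ and $h=1$ or $2$, the covers are not hyperelliptic, by the Castelnuovo--Severi inequality.
\item In the genus one strata $\Qc(a,-1^a)$ and $\Qc(a,1,-1^{a+1})$ every Teichm\"uller curve has $L^+=2/(a+2)$ \cite{CM2}.
\end{enumerate}

\subsection{}\label{counts}
Fix $n$ distinct points on $\mathbb R^2/\mathbb Z^2$. Consider the connected covers of degree $d$ which have a single ramification point, of index $k_i$, over the $i$-th point, and no other ramification. Let $N_d$ be their number, each cover being weighted by the inverse of the order of its automorphism group. Let $C_d$ be the same sum with each cover also weighted by its modulus. Restricting to the covers in a union of components $\Kc$, we get $N_d(\Kc)$ and $C_d(\Kc)$.

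\begin{lemma}\label{average}
These numbers do not depend on the chosen points. There are curves $\Tc_j\subset\Kc$ and numbers $\nu_j>0$ with $N_d(\Kc)=\sum\nu_j$ and $C_d(\Kc)=\sum\nu_jc(\Tc_j)$.
\end{lemma}

\begin{proof}
For a horizontal circle avoiding the points, add up the inverse lengths of the components of its preimage. The modulus is the integral of this quantity over all horizontal circles. Its sum over the covers in $\Kc$ does not change when we translate the torus or move the points in the complement of the circle. This proves the first statement. Now let the points run through all $n$-tuples of distinct torsion points of a fixed large order. The resulting covers form a finite $SL_2(\mathbb Z)$-invariant set, and we split it into orbits.
\end{proof}

Write $N=\sum N_dq^d$ and $C=\sum C_dq^d$. If all $k_i$ are odd, let $\tilde N$ and $\tilde C$ be the contribution of the even covers minus that of the odd covers.

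For a function $F$ on partitions, let $\langle F\rangle=\sum F(\lambda)q^{|\lambda|}/\sum q^{|\lambda|}$. For a function on strict partitions, define $\langle F\rangle^{\sim}$ in the same way with the weight $(-1)^{\ell(\lambda)}q^{|\lambda|}$. Vertical bars denote the joint cumulants of these averages. Let $f_k(\lambda)$ be the central character of the class of $k$-cycles. For odd $k$, let $\tilde f_k(\lambda)$ be its analogue for strict partitions. Up to sign, $2^{-(k-1)/2}\tilde f_k(\lambda)$ is the scalar by which the sum of the odd order lifts of the $k$-cycles acts on an irreducible spin representation. Finally, put
\[
T(\lambda)=\sum_{\square\in\lambda}h(\square)^{-2},\qquad \tilde T(\lambda)=\sum_i\lambda_i^{-1},
\]
where $h(\square)$ is the hook length. Then
\begin{equation}\label{brackets}
\begin{aligned}
N&=\langle f_{k_1}|\cdots|f_{k_n}\rangle, & \tilde N&=2^{1-g}\langle \tilde f_{k_1}|\cdots|\tilde f_{k_n}\rangle^{\sim},\\
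C&=\langle T|f_{k_1}|\cdots|f_{k_n}\rangle, & \tilde C&=2^{1-g}\langle \tilde T|\tilde f_{k_1}|\cdots|\tilde f_{k_n}\rangle^{\sim}.
\end{aligned}
\end{equation}
The formulas for $N$, $C$, $\tilde N$ and $\tilde C$ are proved in \cite{EO}, \cite{CMZ}, \cite{EOP} and \cite{IS} respectively. If we replace a cumulant by the plain sum of the product of its entries over the partitions of $d$ (with the sign $(-1)^{\ell(\lambda)}$ in the strict case), we count all covers of degree $d$, connected or not.

Both kinds of characters have residue formulas \cite{IO,Iv}. Put
\[
P_l=\sum_i\big((\lambda_i-i+\tfrac12)^l-(-i+\tfrac12)^l\big),\qquad \tilde P_l=\sum_i\lambda_i^l,
\]
and $\Delta_l=\frac1l\big((z+\frac k2)^{-l}-(z-\frac k2)^{-l}\big)$. Expanding at $z=\infty$, we have
\begin{equation}\label{residue}
\begin{aligned}
f_k&=-\frac1{k^2}[z^{-1}]\prod_{j=1}^k\Big(z+\frac{k+1}2-j\Big)\exp\Big(\sum_{l\geq1}P_l\Delta_l\Big),\\
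\tilde f_k&=-\frac1{2k^2}[z^{-1}]\,z\prod_{j=1}^{k-1}\Big(z+\frac k2-j\Big)\exp\Big(2\sum_{l\ \rm odd}\tilde P_l\Delta_l\Big).
\end{aligned}
\end{equation}

\subsection{}\label{smallest}
In degree $M$ every cover is connected, and the sums are short. The function $f_M$ vanishes except on the hooks $(a+1,1^b)$ with $a+b=M-1$. On such a hook $T$ takes the value $T_b=M^{-2}+H_a+H_b$, and the ratio $r_k(b)$ of $f_k$ to $\fall Mk/k$ is
\begin{equation}\label{hooks}
r_M(b)=(-1)^b\binom{M-1}b^{-1},\qquad r_k(b)=\frac{\fall ak+(-1)^{k-1}\fall bk}{\fall{(M-1)}k}\quad(k<M).
\end{equation}
The function $\tilde f_M$ vanishes except on $(M)$ and on the partitions $(a,b)$ with $a>b\geq1$ and $a+b=M$. We have $\tilde f_k((M))=\fall Mk/k$, and by \eqref{residue}
\begin{equation}\label{tworows}
\begin{aligned}
\tilde f_M(a,b)&=(-1)^b\,\frac{2\,a!\,b!}{a-b},\\
\tilde f_k(a,b)&=\frac{M\big((a-b-k)\fall ak+(a-b+k)\fall bk\big)}{k(a-b)(M-k)}\quad(k<M).
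\end{aligned}
\end{equation}

\begin{proposition}\label{small}
Let $g\geq6$.
\begin{enumerate}[(i)]
\item We have $N_M>0$. If $M$ occurs an odd number of times in $\kk$, then $C_M\leq H_MN_M$.
\item Every non-hyperelliptic component contains a curve with $c<5/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $M=2$, then $C_M=\frac54N_M>0$. Assume $M\geq3$. Put $w_b=\prod_ir_{k_i}(b)$, so that $w_0=1$ and $w_{M-1-b}=w_b$. For $\gamma\leq2$, the number $\gamma N_M-C_M$ is the product of $\prod\fall M{k_i}/k_i$ with
\[
\Phi(\gamma)=2(\gamma-H_M)-\sum_{b=1}^{M-2}w_b(T_b-\gamma).
\]
The numbers $x_b=(T_b-\gamma)/\binom{M-1}b$ are positive for $1\leq b\leq M-2$, and they do not increase up to $b=(M-1)/2$. Indeed, for $a\geq b+2$ the inequality $x_{b+1}\leq x_b$ reads
\[
\frac1{a(b+1)}+\frac1{a^2}\leq T_b-\gamma.
\]
The left side is at most $5/18$, and the right side is at least $H_3-1=13/36$. For $k<M$, the numbers $r_k(b)$ lie in $[0,1]$ and do not increase for $0\leq b\leq(M-1)/2$.

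If $M$ occurs an odd number of times, the first half of the sum in $\Phi$ therefore alternates, begins with a non-positive term, and has non-increasing absolute values. Hence $\Phi(\gamma)\geq2(\gamma-H_M)$, which proves the inequality in (i). If $M$ occurs an even number of times and $\gamma=5/3$, the sum is at most
\[
x_1\sum_{b=1}^{M-2}\binom{M-1}b^{-1}\leq\frac2{3(M-1)}.
\]
Since $5/3-H_M>0.02+1/(M+1)$, we conclude that
\[
\Phi(5/3)>0.04+\frac2{M+1},\quad\text{respectively}\quad\Phi(5/3)>0.04+\frac2{M+1}-\frac2{3(M-1)}.
\]
Both bounds are positive, so $N_M>0$.

Now let all $k_i$ be odd, and let $\tilde r_k=k\tilde f_k/\fall Mk$. With the same normalisation, $\frac53\tilde N_M-\tilde C_M$ becomes
\[
\tilde\Phi=2^{1-g}\sum_\lambda(-1)^{\ell(\lambda)}\Big(\frac53-\tilde T(\lambda)\Big)\prod_i\tilde r_{k_i}(\lambda),
\]
where $0<5/3-\tilde T(\lambda)<5/3$. We claim that $|\tilde\Phi|<\Phi(5/3)$.

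If $M\geq9$, then $|\tilde r_M(a,b)|\leq2/(M-2)$, so $\sum_\lambda|\tilde r_M(\lambda)|\leq15/7$. A central character is bounded by the size of the class, so $2^{-(k-1)/2}|\tilde r_k|\leq1$ for all $k$. Hence $|\tilde\Phi|\leq\frac{25}72^{-(M-1)/2}<0.04+2/(M+1)$. If $M$ occurs at least twice we gain another factor $2^{-(M-1)/2}$, and $|\tilde\Phi|<0.04$.

If $M=5$ or $7$, formula \eqref{tworows} gives $|\tilde r_k|\leq1$ for all $k$ and $\sum_\lambda|\tilde r_M(\lambda)|\leq8/3$. So $|\tilde\Phi|\leq\frac1{32}\cdot\frac53\cdot\frac83<0.14$, while $\Phi(5/3)>0.16$.

If $M=3$, then $n\geq5$ and $\tilde r_3(2,1)=-2$. So $|\tilde\Phi|\leq\frac1{24}+\frac16$, while $\Phi(5/3)\geq\frac{11}{18}-\frac13$. This proves the claim.

Thus $\frac53N_M-C_M$ is positive on the whole stratum, and on each parity separately when the parity is defined. A hyperelliptic component contributes a non-positive amount, by \S\ref{double}(a). So (ii) follows from Lemma \ref{average}.
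\end{proof}

\section{the lowest weight}\label{weight}

\subsection{}
Put $p_l=P_l+(1-2^{-l})\zeta(-l)$ and, for odd $l$, $\tilde p_l=\tilde P_l-\frac12\zeta(-l)$. Give both the weight $l+1$. Let $D=q\,d/dq$ and $G_2=-\frac1{24}+\sum\sigma_1(d)q^d$. Define derivations of the polynomial rings in the $p_l$ and in the $\tilde p_l$ by
\[
\partial p_1=1,\qquad\partial p_2=0,\qquad\partial p_l=l(l-1)p_{l-2}\ \ (l\geq3),\qquad\tilde\partial=-\frac{\partial}{\partial\tilde p_1}.
\]

\begin{theorem}\label{qmf}\cite{BO,CMZ,EOP,IS}
Let $F_1,\ldots,F_n$ be homogeneous polynomials in the $p_l$ of total weight $w$. Then $\langle F_1|\cdots|F_n\rangle$ and
\[
\langle T|F_1|\cdots|F_n\rangle-\frac1{24}\sum_i\langle F_1|\cdots|\partial F_i|\cdots|F_n\rangle
\]
are quasimodular forms of weight $w$. The same holds for $\tilde p_l$, $\tilde T$, $\tilde\partial$ and $\langle\ \rangle^\sim$.
\end{theorem}

For $n=1$ the first sentence consists of the theorem of Bloch and Okounkov and \cite[Theorem 16.1]{CMZ}. The general case follows by expanding $\langle TF\rangle/\langle F\rangle$ and $\log\langle F\rangle$ for $F=\exp\sum t_iF_i$.

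The strict case can be checked directly. The parts of a strict partition are independent under $\langle\ \rangle^\sim$, so
\[
\langle\tilde P_{l_1}|\cdots|\tilde P_{l_r}\rangle^\sim=-\sum_{a,b\geq1}a^{l_1+\cdots+l_r}b^{r-1}q^{ab},
\]
and $\tilde T=\tilde P_{-1}$. Hence the cumulants of the $\tilde p_l$, with or without one entry $\tilde T$, are derivatives of Eisenstein series of the expected weight. The only exception is $\langle\tilde T|\tilde p_1\rangle^\sim=-G_2-\frac1{24}$, and it produces the term with $\tilde\partial$.

\subsection{}
We need the terms of low weight in $f_k$ and $\tilde f_k$. Put
\[
S=2\cosh u-2,\qquad t=2\sinh\frac u2\,\exp\Big(1-\frac u2\coth\frac u2\Big),\qquad\Lambda_k(F)=\Res_{u=0}t^{-k}F\,du.
\]
The series $t=u+\cdots$ is odd, and $dt/t=u\,du/S$.

Rewrite \eqref{residue} in terms of $p_l$ and $\tilde p_l$. By the Euler--Maclaurin formula, the constants $\zeta(-l)$ turn the two products into
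\[
I=\exp\int_{z-k/2}^{z+k/2}\log x\,dx\qquad\text{and}\qquad\frac{I}{\sqrt{z^2-k^2/4}}.
\]
The substitution $z=\frac k2\coth\frac u2$ gives $I=k^kt^{-k}$ and $\Delta_l=-k^{-l}e_l$, where $e_l=\frac2l(2\sinh\frac u2)^l\sinh\frac{lu}2$. Therefore
\begin{equation}\label{expansion}
\begin{aligned}
f_k&=-k^{k-1}\Lambda_k\Big(\frac1S\exp\Big(-\sum_lk^{-l}e_lp_l\Big)\Big),\\
\tilde f_k&=-\frac{k^{k-1}}2\Lambda_k\Big(\frac{\cosh(u/2)}S\exp\Big(-2\sum_{l\ \rm odd}k^{-l}e_l\tilde p_l\Big)\Big).
\end{aligned}
\end{equation}
Explicitly, $e_1=S$, $e_2=S\sinh u$, $e_3=S^2+S^3/3$ and $e_4=(S^2+S^3/2)\sinh u$. Only weights congruent to $k+1$ modulo $2$ occur in \eqref{expansion}.

The functional $\Lambda_k$ is easy to compute. Integration by parts gives
\begin{equation}\label{parts}
k\Lambda_k(F)=\Lambda_k(\Theta F),\qquad\text{where }\Theta F=(SF/u)'.
\end{equation}
Put $\mu_m=\Lambda_k(u^m)/m!$. It vanishes unless $m\leq k-1$ and $m\equiv k-1\pmod2$, and $\mu_{k-1}=1/(k-1)!$. Taking $F=u^m$ in \eqref{parts}, we get
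\begin{equation}\label{recursion}
(k-1-m)\mu_m=\sum_{l=m+2,\,m+4,\,\ldots}K(m,l)\mu_l,\qquad K(m,l)=\frac2{l+2}\binom{l+2}m.
\end{equation}
In particular all the remaining $\mu_m$ are positive.

For odd $k$, the non-constant term of lowest weight in $f_k$ is $a_kp_1$, with $a_k=k^{k-2}\Lambda_k(1)>0$. For even $k$ it is $a_kp_2$, with $a_k=k^{k-3}\Lambda_k(\sinh u)>0$. The operator $\frac1{24}\partial$ sends the part of the next weight to a multiple of this term. We call the factor $\varphi(k)$. By \eqref{expansion},
\[
\varphi(k)=
\begin{cases}
\dfrac{\Lambda_k\big((6-k)S+2S^2\big)}{24k^2\Lambda_k(1)}&k\text{ odd},\\[3mm]
\dfrac{\Lambda_k\big(((12-k)S+6S^2)\sinh u\big)}{24k^2\Lambda_k(\sinh u)}&k\text{ even}.
\end{cases}
\]
In the same way, the lowest non-constant term of $2^{-(k-1)/2}\tilde f_k$ is $\beta(k)a_k\tilde p_1$, and $\frac1{24}\tilde\partial$ gives a factor $\tilde\varphi(k)$, where
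\[
\beta(k)=\frac{\Lambda_k(\cosh\frac u2)}{2^{(k-1)/2}\Lambda_k(1)},\qquad\tilde\varphi(k)=\frac{\Lambda_k(S\cosh\frac u2)}{12k\,\Lambda_k(\cosh\frac u2)}.
\]
The recursion \eqref{recursion} gives the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
k&3&5&7&9\\\hline
\varphi&\frac19&\frac{22}{95}&\frac{2109}{6391}&\frac{18860}{45711}\\
\tilde\varphi&\frac19&\frac2{13}&\frac{69}{383}&\frac{740}{3717}\\
\beta&1&\frac{13}{19}&\frac{383}{913}&\frac{413}{1693}
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
k&2&4&6&8&10&12&14&16\\\hline
\varphi&0&\frac1{16}&\frac5{36}&0.2081&0.2696&0.3247&0.3745&0.4199
\end{array}
\]

\begin{proposition}\label{lowest}
Let $\Kc$ be a non-varying component, with value $c$, of a stratum which has $n\geq2$ and no hyperelliptic component.
\begin{enumerate}[(i)]
\item If some $k_i$ is even, then exactly two of the $k_i$ are even, and
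\[
c=\frac54+\sum_i\varphi(k_i).
\]
\item Suppose all $k_i$ are odd. Put $\beta=\prod\beta(k_i)$, and let $\epsilon=1$ if $\Kc$ is odd and $\epsilon=-1$ if $\Kc$ is even. Then
\[
(1+\epsilon\beta)(c-1)=\sum_i\varphi(k_i)+\epsilon\beta\sum_i\tilde\varphi(k_i).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{average} we have $C=cN$ in case (i), and $C-\epsilon\tilde C=c(N-\epsilon\tilde N)$ in case (ii). Quasimodular forms of different weights are linearly independent, so we may compare each weight separately.

Let $r$ be the number of even $k_i$, and put $w=2n+r$ and $A=\prod a_{k_i}\neq0$. Since $n\geq2$, a constant entry kills a cumulant. An entry $p_1$ acts on a cumulant as $D$. By Theorem \ref{qmf}, the part of weight $w$ in $N$ comes from the lowest terms of all the $f_{k_i}$. The part of weight $w$ in $C$ comes from the same terms, and from the terms in which one $f_{k_i}$ is taken in its next weight and $\frac1{24}\partial$ is applied to it.

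Suppose $r>0$. It is even, because $\sum(k_i-1)$ is. Since $p_2=2f_2$, the two parts are
\[
2^rA\,D^{n-r}N'\qquad\text{and}\qquad2^rA\,D^{n-r}\Big(C'+\sum_i\varphi(k_i)N'\Big),
\]
where $N'$ and $C'$ are the series of the stratum with $r$ simple zeros. Hence $C'$ is a multiple of $N'$. By \eqref{brackets},
\[
N'=2q^2+(2\cdot3^r-2)q^3+\cdots,\qquad C'=\tfrac52q^2+\big(\tfrac{49}{18}3^r-\tfrac92\big)q^3+\cdots.
\]
So the factor is $5/4$ and $r=2$. This proves (i).

Suppose $r=0$. We have $\langle p_1\rangle=G_2$ and $\langle\tilde p_1\rangle^\sim=-G_2$, and also $D\langle T\rangle=-D\langle\tilde T\rangle^\sim=G_2+\frac1{24}$. So the parts of weight $w$ in $N$, $C$, $\tilde N$ and $\tilde C$ are $A\,D^{n-1}G_2$ multiplied by
\[
1,\qquad1+\sum\varphi(k_i),\qquad-\beta,\qquad-\beta\Big(1+\sum\tilde\varphi(k_i)\Big)
\]
respectively. This proves (ii).
\end{proof}

\begin{remark}
For $\Hc(3,1)$, $\Hc(2,1,1)$, $\Hc(5,1)$, $\Hc(3,2,1)$ and $\Hc(5,3)$, formula (i) gives $L=\frac74,\frac{11}6,2,\frac{25}{12},\frac94$. These are the values found in \cite{CM1}.
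\end{remark}

\subsection{}
We also need a lower bound for $\varphi$ beyond the tables.

\begin{lemma}\label{large}
If $k\geq11$ is odd or $k\geq18$ is even, then $\varphi(k)\geq2/5$.
\end{lemma}

\begin{proof}
Use \eqref{parts} to replace the factors $k$ and $k^2$ in the formula for $\varphi(k)$ by $\Theta$ and $\Theta^2$. Expanding in powers of $u$, we find
\[
24\varphi(k)=\frac{\sum A_m\mu_m}{\sum B_m\mu_m},\qquad B_m=\frac{A_{m+2}}{(m+2)(m+3)},
\]
where
\[
A_m=
\begin{cases}
\dfrac{4m(2^m-1)}{m+2}&m\text{ even},\\[3mm]
6(3^m-2^{m+1}+1)-\dfrac{3^{m+2}-2^{m+4}+5}{m+2}&m\text{ odd}.
\end{cases}
\]
Put $E_m=A_m-\frac{48}5B_m$. We must show $\sum E_m\mu_m\geq0$. For any numbers $y_m$, the relations \eqref{recursion} give
\[
\sum_lE_l\mu_l=\sum_l\big(E_l+(k-1-l)y_l-R_l\big)\mu_l,\qquad R_l=\sum_{m<l}y_mK(m,l).
\]
So it is enough to make all coefficients on the right non-negative. We take the values of $y_l$ below, and $y_l=0$ for larger $l$. The first table is for odd $k$, the second for even $k$.
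\[
\begin{array}{c|cccc}
l&0&2&4&6\\\hline
E_l&-9.6&-13.2&-3.2&80.2\\
y_l&1&2&2.5&0\\
R_l&0&0.5&31/3&58
\end{array}
\]
\[
\begin{array}{c|ccccc}
l&1&3&5&7&9\\\hline
E_l&-38.4&-220.8&-811.2&-672&29822.4\\
y_l&3&17&83&340&0\\
R_l&0&6&176&7942/3&27888
\end{array}
\]
The coefficients in this range are non-negative for $k\geq11$ and $k\geq18$ respectively. For even $l\geq8$ we have $E_l\geq2^l$, and for odd $l\geq11$ we have $E_l\geq3^l$. On the other hand $R_8=123.2<2^8$ and $R_{11}=106948<3^{11}$, and from there on $R_{l+2}\leq4R_l$. So the remaining coefficients are non-negative too.
\end{proof}

\section{components of genus at least six}\label{proof}

We now prove Theorem \ref{main}. Suppose that $\Kc$ is a non-hyperelliptic non-varying component of genus $g\geq6$, with value $c$. By Lemma \ref{average} and Proposition \ref{small},
\begin{equation}\label{assume}
c<\frac53,\qquad\text{and}\qquad C_d(\Kc)=c\,N_d(\Kc)\quad\text{for all }d.
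\end{equation}
We derive a contradiction in each of three cases.

\subsection{}
Suppose first that some $k_i$ is even. If $\kk=(k,k)$, then $k\geq6$. We apply Lemma \ref{prym} with one pair and $h=1$. By \S\ref{double}(b) and (c), it gives a curve in $\Kc$ with
\[
c=\frac k3-\frac12+\frac{13}{6k}>\frac53.
\]
So $\kk$ is not of this form, and the stratum is connected. By Proposition \ref{lowest}, exactly two of the $k_i$ are even and $c=\frac54+\sum\varphi(k_i)$. All values of $\varphi$ are non-negative, by the tables and Lemma \ref{large}.

Assume that $M$ occurs an odd number of times. By Proposition \ref{small}(i),
\[
\sum_i\varphi(k_i)\leq H_M-\frac54<0.395.
\]
For $M=12$ and $M=14$ we have $H_M-\frac54<0.316$ and $H_M-\frac54<0.327$, which is less than $\varphi(M)$. Lemma \ref{large} and the tables exclude all other $M\geq11$. So $M\leq10$. For $k\leq10$ the tables give $\varphi(k)\geq(k-2)/32$ if $k$ is even, and $\varphi(k)\geq(k-1)/32+0.04$ if $k$ is odd. Hence
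\[
\sum_i\varphi(k_i)\geq\frac{g-2}{16}+0.04\,(n-2).
\]
If $g\geq7$, this exceeds $0.3>H_{10}-\frac54$. If $g=6$ and $n\geq3$, then $M\leq8$ and it exceeds $0.28>H_8-\frac54$. Only $\kk=(2,10)$ and $\kk=(4,8)$ remain.

Assume that $M$ occurs an even number of times. Then $\sum\varphi(k_i)<5/12$ by \eqref{assume}, so $M\in\{3,4,6,8\}$. For $M=3$ there are at least four entries equal to $3$, and the sum is at least $4/9$. For even $M$, the other entries are odd and there is at least one of them. The tables then leave only $\kk=(3,3,4,4)$ and $\kk=(3,6,6)$.

In the four remaining strata we evaluate $C_M/N_M=\sum w_bT_b/\sum w_b$ by \eqref{hooks}. The result contradicts \eqref{assume} each time.
\[
\begin{array}{c|cccc}
\kk&(2,10)&(4,8)&(3,3,4,4)&(3,6,6)\\\hline
\frac54+\sum\varphi(k_i)&1.520&1.521&1.597&1.639\\
C_M/N_M&1.474&1.471&1.424&1.508
\end{array}
\]

\subsection{}
Suppose next that all $k_i$ are odd and $n\geq2$. Put $\pi=\sum\lfloor(k_i-1)/4\rfloor$. Note that $\eta(k)\geq(k-1)/18$ for odd $k\geq3$, so $\sum\eta(k_i)\geq(g-1)/9$.

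Let $\Kc$ have parity $\pi+1$. Lemma \ref{prym} with $h=0$ and no pair gives a curve in $\Kc$ with $c=1+\sum\eta(k_i)$. This is at least $5/3$ if $g\geq7$. It is also at least $5/3$ if $g=6$, unless $\kk=(3,3,3,3,3)$. In that case we use two pairs, which keeps the parity and gives $c=20/9$.

So $\Kc$ has parity $\pi$. If two of the $k_i$ are equal to $3$, then $n\geq3$. We pair them and take $h=0$, and we get a curve in $\Kc$ with $c\geq1+\frac59+\frac13$. Hence at most one $k_i$ equals $3$. Taking $h=1$ and no pair, we get a curve in $\Kc$ with $c\geq\sum\eta(k_i)$, so this sum is less than $5/3$. The values of $\eta$ at $3,5,7,9,11,13$ are $\frac19,\frac25,\frac57,\frac{28}{27},\frac{15}{11},\frac{22}{13}$. This leaves fourteen possibilities for $\kk$, namely $(3,11)$, $(7,7)$ and the twelve in the table below.

For these twelve, Proposition \ref{lowest}(ii) determines $c$. In eight cases the value exceeds $5/3$. In the other four we evaluate
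\[
\frac{C_M(\Kc)}{N_M(\Kc)}=\frac{C_M-\epsilon\tilde C_M}{N_M-\epsilon\tilde N_M}
\]
by \eqref{hooks} and \eqref{tworows}, and we find a different value.
\[
\begin{array}{cccc|ccc}
\kk&\text{parity}&c&C_M(\Kc)/N_M(\Kc)&\kk&\text{parity}&c\\\hline
(3,9)&\text{even}&1.593&1.495&(3,5,9)&\text{odd}&1.714\\
(5,7)&\text{even}&1.653&1.506&(3,7,7)&\text{even}&1.835\\
(5,9)&\text{odd}&1.603&1.484&(5,5,7)&\text{odd}&1.743\\
(5,5,5)&\text{odd}&1.638&1.446&(3,5,5,5)&\text{odd}&1.749\\
(3,5,5)&\text{even}&1.711&&(3,5,5,7)&\text{odd}&1.854\\
(3,5,7)&\text{even}&1.764&&(5,5,5,5)&\text{even}&2.014
\end{array}
\]

For $\kk=(3,11)$, the curve with $h=1$ comes from $\Qc(9,1,-1^{10})$. By \S\ref{double}(c) it has $c=\frac19+\frac{15}{11}+\frac4{11}>\frac53$.

For $\kk=(7,7)$ we have $\Kc=\Hc^{\rm even}(6,6)$, and we use unramified double covers. Take a square-tiled surface in $\Hc^{\rm even}(6)$. Its curve has $L=2$ \cite{CM1}, that is, $c=10/7$. The surface is not hyperelliptic, so neither are its covers. Its connected unramified double covers correspond to the non-zero classes $e\in H_1(\mathbb Z/2)$. The cover given by $e$ is even exactly when $Q(e)=0$, where $Q$ is the quadratic form of $\theta$ \cite{Jo}. There are $135$ such classes.

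The core $\gamma$ of a cylinder has $Q(\gamma)=1$ \cite{KZ}. Translation by $\gamma$ therefore changes the value of $Q$ on $\gamma^\perp$, and $63$ of the $135$ classes lie in $\gamma^\perp$. For these, the cylinder lifts to two copies of itself. For the other $72$ it lifts to one cylinder of half the modulus. Averaging over the $SL_2(\mathbb Z)$-orbit and over the covers, we get
\[
c=\frac{2\cdot63+\frac12\cdot72}{135}\cdot\frac{10}7=\frac{12}7>\frac53.
\]

\subsection{}
Finally, suppose $n=1$. Then $\kk=(M)$ with $M=2g-1\geq11$. We use Lemma \ref{prym} with $h=1$ and $h=2$, which give the two parities. For $h=1$, \S\ref{double}(c) gives $c=\eta(M)+4/M\geq19/11$. So $\Kc$ has the other parity, which is that of the hyperelliptic component. For $h=2$ we get $c\geq\eta(M)-1$, and this exceeds $5/3$ when $M\geq19$. It remains to treat $M=11,13,15,17$. We will compare the degrees $M$ and $M+1$.

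The terms of degree $M$ were listed in \S\ref{smallest}. In degree $M+1$, the function $f_M$ is non-zero on the following partitions.
\begin{itemize}
\item On $(M+1)$ and its transpose, $f_M=(M+1)!/M$ and $T=H_{M+1}$.
\item On $(a+1,2,1^{b-1})$ with $a,b\geq1$ and $a+b=M-1$,
\begin{align*}
f_M&=(-1)^b(a+1)(b+1)(a-1)!\,(b-1)!,\\
T&=1+M^{-2}+(a+1)^{-2}+(b+1)^{-2}+H_{a-1}+H_{b-1}.
\end{align*}
\end{itemize}
By \eqref{residue}, the non-zero values of $\tilde f_M$ in degree $M+1$ are
\begin{gather*}
\tilde f_M((M+1))=\frac{(M+1)!}M,\qquad\tilde f_M(M,1)=-(M+1)(M-2)!,\\
\tilde f_M(a,b,1)=\frac{(a+1)(b+1)}{(a-1)(b-1)}\,\tilde f_M(a,b)\qquad(a>b\geq2,\ a+b=M).
\end{gather*}
A disconnected cover of degree $M+1$ is the union of a cover of degree $M$ and the torus itself, which is odd and has modulus $1$. So we obtain $N_{M+1}$ and $C_{M+1}$ from the sums over partitions by subtracting $N_M$ and $C_M+N_M$. We obtain $\tilde N_{M+1}$ and $\tilde C_{M+1}$ by adding $\tilde N_M$ and $\tilde C_M+\tilde N_M$.

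We must also remove the hyperelliptic component, on which $c=1+\eta(M)$. Let $\Cat_j$ denote the Catalan numbers.

\begin{lemma}
The hyperelliptic component has
\[
N^{\rm hyp}_M=\frac{\Cat_{M+1}-\Cat_M}M,\qquad N^{\rm hyp}_{M+1}=\Cat_M+2\Cat_{M-1}.
\]
\end{lemma}

\begin{proof}
The horizontal cylinder diagrams of this component correspond to plane trees in which free half-edges are allowed, with $M$ half-edges in total, an edge counting as two \cite{Li,Ap}. The vertices are the cylinders. A square-tiled surface is given by positive integer lengths on the edges and free half-edges, and by a height and a twist at each vertex. The number of twists at a vertex is the sum of the adjacent lengths.

In degree $M$ all lengths and heights are $1$, so a tree is weighted by the product of its valences. Let $x$ mark half-edges. Let $U$ be the series of a half-edge together with everything hanging from it, and let $V$ be the series of the trees planted at a free half-edge. Then $U=x(1+V)$ and $V=x/(1-U)^2$. The solution is $U=xB$ and $V=xB^2$, where $B=\sum\Cat_jx^j=1/(1-xB)$. Rooting a tree at any of its half-edges gives
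\[
MN^{\rm hyp}_M=[x^M]\sum_jjU^j=[x^M]\,xB^3=\Cat_{M+1}-\Cat_M.
\]
In degree $M+1$, either one vertex of valence one has height $2$, or one free half-edge has length $2$. Rooting there, we get the coefficients of $x^M$ in $xV$ and in $x\sum_{j\geq1}(j+1)U^{j-1}=V+xB$. They are $\Cat_{M-1}$ and $\Cat_M+\Cat_{M-1}$.
\end{proof}

Now $N_d(\Kc)=\frac12(N_d-\epsilon\tilde N_d)-N_d^{\rm hyp}$, and similarly for $C_d(\Kc)$. For $M=11$, for instance, we find
\[
\frac{C_{11}(\Kc)}{N_{11}(\Kc)}=\frac{4882204+\frac4{11}}{3381846},\qquad\frac{C_{12}(\Kc)}{N_{12}(\Kc)}=\frac{58057816}{40248098}.
\]
The four cases are as follows.
\[
\begin{array}{c|cccc}
\Kc&\Hc^{\rm odd}(10)&\Hc^{\rm even}(12)&\Hc^{\rm even}(14)&\Hc^{\rm odd}(16)\\\hline
d=M&1.4437&1.5093&1.5225&1.5277\\
d=M+1&1.4425&1.5079&1.5214&1.5269
\end{array}
\]
The two ratios $C_d(\Kc)/N_d(\Kc)$ differ in each case. This contradicts \eqref{assume}, and the proof of Theorem \ref{main} is complete.

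\begin{remark}
For $M=9$ the same computation gives $37/27$ in both degrees. This is the value of $c$ on the non-varying component $\Hc^{\rm odd}(8)$.
\end{remark}

\end{document}
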